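\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\nI}{n_{\mathfrak I}}
\newcommand{\fitt}{\mathbf F}
\newcommand{\Cp}{\mathbf C(p)}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\PP}{\mathsf P}
\newcommand{\ff}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\widetilde m}
\newcommand{\Syl}{\mathrm{Syl}}
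\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}

\begin{document}
\title{The optimal modulus for counting nilpotent injectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of nilpotent injectors of an $\mathcal N$-constrained group that contain a given subgroup is zero or congruent to $1$ modulo the greatest common divisor of the numbers $\ell-1$, where $\ell$ runs over the primes dividing the total number of injectors. The only exceptions have modulus $6$, and we classify them. The modulus is best possible, and the result extends to the quasinilpotent injectors of every finite group. For Carter subgroups we show that no such congruence holds.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. Write $\nu_p(G,X)$ for the number of Sylow $p$-subgroups of $G$ that contain a $p$-subgroup $X$, and put $\nu_p(G)=\nu_p(G,1)$. If $G$ is $p$-soluble, then $\nu_p(G,X)$ divides $\nu_p(G)$. This is part of a theorem of Iranzo, Medina and P\'erez Monasor~\cite{IMP}, which builds on work of Navarro~\cite{Nav} and Turull~\cite{Tur}. The same paper shows that in a soluble group the number of nilpotent injectors containing a given subgroup, if nonzero, divides the total number.

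Divisibility fails for insoluble groups, but a congruence survives. Call $G$ \emph{$\mathcal N$-constrained} if $C_G(\fitt(G))\leq\fitt(G)$. The nilpotent injectors of such a group are the maximal nilpotent subgroups containing $\fitt(G)$, and they are conjugate (Mann~\cite{Mann}). Aivazidis, Loukaki and Shareshian proved the following~\cite[Theorem~A]{ALS}.
\begin{quote}
Let $I$ be a nilpotent injector of a non-nilpotent $\mathcal N$-constrained group $G$, and let $m_G=\gcd\{\ell-1:\ell\text{ prime},\ \ell\mid(G:I)\}$. The number of nilpotent injectors containing a given subgroup is $0$ or is congruent to $1$ modulo $m_G$.
\end{quote}

For soluble groups, divisibility gives the congruence for a larger modulus, in which $(G:I)$ is replaced by the number of injectors. We determine exactly when this stronger congruence holds, and we do so for all finite groups. Two definitions are needed.
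\begin{itemize}
\item An \textbf{injector} of $G$ is a maximal quasinilpotent subgroup containing the generalised Fitting subgroup $\fitt^*(G)$. These are the injectors for the Fitting class of quasinilpotent groups, and they form one conjugacy class in every finite group (Blessenohl and Laue~\cite{BL}). If $G$ is $\mathcal N$-constrained, they are its nilpotent injectors. We write $\nI(G,H)$ for the number of injectors containing $H$, and we set $\nI(G)=\nI(G,1)$ and $\Cp=C_G(O^p(\fitt^*(G)))$.
\item A pair $(S,p)$ consisting of a simple group and a prime is \textbf{exceptional} if
\begin{enumerate}[label={\upshape(E\arabic*)}]
\item $p=2$ and $S\cong\PSL_2(q)$ with $q\equiv13\md{72}$, or
\item $p$ is an odd divisor of $q+1$ and $S\cong\PSU_3(q)$ with $q\equiv7\md{36}$.
\end{enumerate}
\end{itemize}
For an integer $n>1$, let $m(n)=\gcd\{\ell-1:\ell\text{ prime},\ \ell\mid n\}$. This is $1$ for even $n$, and it is even for odd $n$.

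\begin{maintheorem}\label{Thm:A}
Let $G$ be a finite group with $\nI(G)>1$, and set $\tm_G=m(\nI(G))$. Then
\[
\nI(G,H)=0\quad\text{or}\quad\nI(G,H)\equiv1\md{\tm_G}\qquad\text{for all }H\leq G,
\]
unless $\tm_G=6$ and, for some prime $p$, the group $\Cp$ has a composition factor $S$ with $(S,p)$ exceptional. In that case the nonzero numbers $\nI(G,H)$ are all odd, and at least one of them is divisible by $3$.
\end{maintheorem}

Theorem~\ref{Thm:A} contains the theorem of~\cite{ALS}, and the ratio $\tm_G/m_G$ can be arbitrarily large (Remark~\ref{Rem:compare}). We deduce it from a result on Sylow subgroups, whose proof uses the classification of finite simple groups.

\begin{maintheorem}\label{Thm:B}
Let $G$ be a finite group, $p$ a prime and $m$ a positive even integer. Suppose that every prime divisor of $\nu_p(G)$ is congruent to $1$ modulo $m$. If $m=6$, suppose also that $G$ has no composition factor $S$ with $(S,p)$ exceptional. Then
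\[
\nu_p(G,X)\equiv1\md m
\]
for every $p$-subgroup $X$ of $G$. If $p$ is odd, then moreover every prime divisor of $\nu_p(G,X)$ is congruent to $1$ modulo $m$.
\end{maintheorem}

In particular, if a finite group has an odd number of Sylow $p$-subgroups, then each of its $p$-subgroups lies in an odd number of them. The Sylow congruence used in~\cite{ALS} requires instead that all prime divisors of $|G|$ other than $p$ be congruent to $1$ modulo $m$. For odd $p$, that hypothesis forces $|G|$ to be odd.

Both kinds of exception occur. The group $\PSL_2(13)$ has $7\cdot13$ Sylow $2$-subgroups, and an involution lies in $3$ of them. The group $\PSU_3(43)$ has $7\cdot13\cdot43^3\cdot139$ Sylow $11$-subgroups, and a suitable subgroup of order $11$ lies in $903$ of them.

Our next result shows that the modulus in Theorem~\ref{Thm:A} is best possible.

\begin{maintheorem}\label{Thm:C}
For odd $n>1$, let $M(n)$ be the largest integer such that $\nI(G,H)\equiv1\md{M(n)}$ whenever $\nI(G)=n$ and $\nI(G,H)\neq0$. If $m(n)=6$ and $\nu_p(S)$ divides $n$ for some exceptional pair $(S,p)$, then $M(n)=2$. Otherwise $M(n)=m(n)$. The same holds if only $\mathcal N$-constrained groups are considered.
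\end{maintheorem}

A Carter subgroup is a self-normalising nilpotent subgroup. Write $n_C(G,X)$ for the number of Carter subgroups of a soluble group $G$ that contain $X$. Question~2 of~\cite{ALS} asks whether $n_C(G,X)$, when nonzero, is congruent to $1$ modulo $m((G:C))$, where $C$ is a Carter subgroup. The answer is negative, and every residue occurs.

\begin{maintheorem}\label{Thm:D}
Let $m$ and $k$ be positive integers. There are a soluble group $G$ and an element $w\in G$ of prime order such that every prime divisor of $|G|$ is congruent to $1$ modulo $m$, while $n_C(G,\langle w\rangle)$ is nonzero and congruent to $k$ modulo $m$.
\end{maintheorem}

Sections~\ref{Sec:2} and~\ref{Sec:3} contain preliminary results on normal subgroups and on maximal tori. Theorem~\ref{Thm:B} is proved in Section~\ref{Sec:4}. In Section~\ref{Sec:5} we deduce Theorems~\ref{Thm:A} and~\ref{Thm:C}, and we also answer Question~1 of~\cite{ALS}. Section~\ref{Sec:6} treats Carter subgroups.

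All groups other than algebraic groups are finite. We write $|a|_\ell$ and $|a|_{\ell'}$ for the $\ell$-part and the $\ell'$-part of an integer $a$, and $\Phi_k$ for the $k$th cyclotomic polynomial. Once $m$ is fixed, a positive integer is called \emph{good} if all its prime divisors are congruent to $1$ modulo $m$. A prime that is not good is \emph{bad}.

\section{Sylow subgroups and normal subgroups}\label{Sec:2}

The first lemma is essentially due to M.~Hall~\cite{MHall} for $X=1$ and to Casolo~\cite{Cas} in general. We prove it in the form that we need.

\begin{lemma}\label{Lem:mult}
Let $N\unlhd G$ and $X\leq P\in\Syl_p(G)$. Put $Q=P\cap N$, $K=N_N(Q)/Q$ and $c=(C_K(X):C_K(P))$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\nu_p(XN,X)$ is the number of $X$-invariant Sylow $p$-subgroups of $N$, and
\[
\nu_p(XN)=|N|_{p'}/|C_K(X)|=\nu_p(N)\,(K:C_K(X)).
\]
\item $\nu_p(G)=c\,\nu_p(G/N)\,\nu_p(XN)$ and $\nu_p(G,X)=c\,\nu_p(G/N,XN/N)\,\nu_p(XN,X)$.
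\end{enumerate}
\end{lemma}

\begin{proof}
The Sylow $p$-subgroups of $XN$ above $X$ are the groups $XQ_1$, where $Q_1$ is an $X$-invariant Sylow $p$-subgroup of $N$. Also $N_{XN}(XQ)/XQ\cong C_K(X)$. This gives (a). Applying (a) to $P$ as well, we get $\nu_p(PN)=c\,\nu_p(XN)$, and the first formula in (b) follows.

Let $P_1$ be any Sylow $p$-subgroup of $G$ above $X$. The group $XN$ is transitive on the cosets of $P_1$ in $P_1N$, and the point stabiliser $P_1\cap XN$ is a Sylow $p$-subgroup of $XN$. Counting the fixed points of $X$ in two ways gives
\[
\nu_p(P_1N,X)\,|C_K(P)|=\nu_p(XN,X)\,|C_K(X)|.
\]
Each Sylow $p$-subgroup of $G/N$ above $XN/N$ has the form $P_1N/N$. Summing over these subgroups gives the second formula.
\end{proof}

Let $q>3$ with $q\equiv\pm3\md8$, and choose $\eps=\pm1$ with $q\equiv\eps\md4$. The group $S=\PSL_2(q)$ has Sylow $2$-normaliser $A_4$ and a single class of $q(q+\eps)/2$ involutions. Hence
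\begin{equation}\label{Eq:L2}
\nu_2(S)=\frac{q(q^2-1)}{24},\qquad\nu_2(S,Y)=\frac{q-\eps}4\quad\text{if }|Y|=2.
\end{equation}

\begin{corollary}\label{Cor:exc}
Let $S$ be a composition factor of $G$ with $(S,p)$ exceptional. Then $\nu_p(S)$ divides $\nu_p(G)$, and $3$ divides $\nu_p(G,X)$ for some $p$-subgroup $X$ of $G$.
\end{corollary}

\begin{proof}
Write $S=A/B$ with $A$ subnormal in $G$. If a $p$-subgroup $X\leq A$ has image $Y$ in $S$, then repeated use of Lemma~\ref{Lem:mult}(b) shows that $\nu_p(S,Y)$ divides $\nu_p(G,X)$. So we may assume that $G=S$.

In case (E1), use~\eqref{Eq:L2}. In case (E2) we have $S=\SU_3(q)$ and $p\geq5$. Taking eigenspaces matches the Sylow $p$-subgroups with the decompositions of the natural module into three mutually orthogonal non-isotropic lines. Those containing $\mathrm{diag}(a,a,a^{-2})$, where $a$ has order $p$, correspond to orthogonal decompositions of a unitary plane. There are $q(q-1)/2$ of these, which is a multiple of $3$.
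\end{proof}

\section{Maximal tori}\label{Sec:3}

In this section $q$ is a power of an odd prime $r$, and $\eps=\pm1$ is chosen so that
\[
u:=\eps q\equiv1\md4.
\]
For the standard facts used here, see~\cite[\S2.9 and Ch.~3]{Car} and~\cite[Chs.~24, 25]{MT}.

Let $\bH$ be a connected reductive group in characteristic $r$, with Weyl group $W$ and $N$ positive roots. Let $F$ be a Frobenius endomorphism defining an $\ff_q$-structure on $\bH$. On the real character space of an $F$-stable maximal torus $\bT$, the map $F$ acts as $u\tau$, where $\tau$ has finite order and permutes the roots. The $\bH^F$-classes of such tori correspond to the $W$-classes in the coset $W\tau$, and
\[
|\bT^F|=|\det(u-\tau)|,\qquad N_{\bH^F}(\bT)/\bT^F\cong C_W(\tau).
\]
Call $\bT$ \emph{principal} if $\tau$ stabilises a positive system of roots. In that case we write $\sigma$ for $\tau$ and $W^\sigma$ for $C_W(\sigma)$. Since $W$ acts regularly on the positive systems, principal tori exist and form one $\bH^F$-class. Let $t(\bH,F)$ be their number.

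With $l$ the length function of $W$, put
\[
\PP(x)=\sum_{w\in W^\sigma}x^{l(w)},\qquad f(x)=\det(x-\sigma)\,\PP(x).
\]
Then $f(x)=\prod_i(x^{d_i}-\epsilon_i)$, where the $d_i$ are the degrees of the basic invariants of $W$ and the $\epsilon_i$ are the eigenvalues of $\sigma$ on them. In particular, $\PP$ is a product of polynomials $\Phi_k$ with $k\geq2$. Replacing $\sigma$ by $-\sigma$ multiplies $\epsilon_i$ by $(-1)^{d_i}$, so for either value of $\eps$ the order formula reads $|\bH^F|=q^N|f(u)|$. Therefore
\begin{equation}\label{Eq:t}
t(\bH,F)=q^N\,|\PP(u)|/\PP(1).
\end{equation}

\begin{lemma}\label{Lem:coprime}
The number $t(\bH,F)$ is coprime to $u-1$. In particular, it is odd.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $u-1$, and let $k\geq2$. Both $\Phi_k(u)$ and $\Phi_k(1)$ have $\ell$-part $\ell$ if $k$ is a power of $\ell$, and $\ell$-part $1$ otherwise. For $\ell=2$ this uses $u\equiv1\md4$. Now apply~\eqref{Eq:t}.
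\end{proof}

For the rest of the section, $\bH=\bG$ is simple and simply connected of rank $n$, and $L=\bG^F$. Thus $\sigma$ is a symmetry of the Dynkin diagram. We shall use two properties of $f$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{i} The polynomial $\PP$ is divisible by $\Phi_2$ and by every irreducible factor of $f$ other than $\Phi_1$.
\item\label{ii} If a prime $\ell\neq r$ divides $|L|$ and $u$ has order $d$ modulo $\ell$, then $\Phi_d$ divides $f$.
\end{enumerate}
Indeed, some $\sigma$-orbit of simple reflections generates a group whose longest element has length $1$ or $3$, so $1+x$ or $1+x^3$ divides $\PP$. If $\sigma$ has order $3$, then $\PP=(x+1)(x^3+1)(x^8+x^4+1)$ is also divisible by $\Phi_3$. This proves~\ref{i}. Property~\ref{ii} holds because $f$ is a product of binomials $x^j\pm1$, or else equals $(x^2-1)(x^6-1)\Phi_3\Phi_6\Phi_{12}$.

\begin{lemma}\label{Lem:oddtorus}
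An $F$-stable maximal torus of $\bG$ whose normaliser in $L$ has odd index is principal.
\end{lemma}

\begin{proof}
Let $\tau=w\sigma$ belong to a non-principal torus. We show that its normaliser has even index.

Let $a(\tau)$ be the dimension of the fixed space of $\tau$. We claim that $a(\tau)<a(\sigma)$. Choose a fixed vector $v$ of $\tau$ that lies only on those reflecting hyperplanes which contain the whole fixed space. After conjugating $\tau$, we may assume that $v$ lies in the closed fundamental chamber. So does $\sigma v$, and hence $\sigma v=v=wv$. Thus $w$ is a product of reflections fixing $v$, and it fixes the whole fixed space of $\tau$. It follows that $\sigma$ fixes this space too. But $\sigma$ also fixes a regular vector, which $w\neq1$ does not fix. The claim follows.

Suppose that $\sigma^2=1$. Since $|\Phi_k(u)|_2\leq2$ for $k\geq2$, we have
\[
|\det(u-\tau)|_2\leq|u-1|_2^{a(\tau)}2^{n-a(\tau)}<|u-1|_2^{a(\sigma)}2^{n-a(\sigma)}=|\det(u-\sigma)|_2.
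\]
It therefore suffices to show that $|C_W(\tau)|_2\leq|W^\sigma|_2$. This is clear if $(W:W^\sigma)$ is odd, which is the case when $\sigma=1$ and in types $A_n$ and $E_6$.

In type $D_n$ with $\sigma\neq1$ we have $W^\sigma\cong W(B_{n-1})$, and $\tau$ is a signed permutation in $W(B_n)\setminus W$. So for some $k$ it has an odd number of negative $k$-cycles. A Sylow $2$-subgroup of $C_{W(B_n)}(\tau)$ stabilises one of these cycles, and hence embeds in $C_{2k}\times W(B_{n-k})$. As $C_W(\tau)$ has index $2$ in $C_{W(B_n)}(\tau)$, we get
\[
|C_W(\tau)|_2\leq2^{k-1}|W(B_{n-k})|_2\leq|W(B_{n-1})|_2.
\]

Finally, let $L={}^3D_4(q)$, so that $|L|_2=|q^2-1|_2^2$. By~\cite{DM}, the normalisers of the six classes of non-principal tori have orders
\[
12(q^3+\eps)(q+\eps),\quad4(q^3\pm1)(q\mp1),\quad24(q^2\pm q+1)^2,\quad4(q^4-q^2+1).
\]
Each has $2$-part smaller than $|L|_2$.
\end{proof}

The next result is close to the known descriptions of $2$-signalizers~\cite{KM} and of Hall subgroups~\cite{RV} in groups of Lie type. We give a uniform proof.

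\begin{proposition}\label{Prop:odd}
Let $p\neq r$ be an odd prime dividing $|L|$, and suppose that $\nu_p(L)$ is odd. Then $p$ divides $u-1$ but not $|W^\sigma|$, and $\bT\mapsto O_p(\bT^F)$ is a bijection from the principal tori of $\bG$ to $\Syl_p(L)$.
\end{proposition}

\begin{proof}
Let $P\in\Syl_p(L)$, and let $R\in\Syl_2(L)$ normalise $P$. Let $e$ be the order of $q$ modulo $p$. By Malle~\cite[Theorem~5.14]{Mal}, $N_L(P)$ normalises a Sylow $e$-torus $\bS$ of $\bG$, unless $p=3$, $|q^2-1|_3=3$, and $L$ is $\SL_3^\eta(q)$ with $q\equiv\eta\md3$ or is $G_2(q)$. Here $\SL^+=\SL$ and $\SL^-=\SU$.

In these exceptions $P$ is extraspecial of order $27$. In $\SL_3^\eta(q)$ its centraliser is $Z(P)=Z(L)$, so $|N_L(P)|_2\leq|\SL_2(3)|_2=8<|L|_2$. In $G_2(q)$ we have $N_L(Z(P))=\SL_3^\eta(q).2$, so $|N_L(P)|_2\leq16<|L|_2$. Hence neither exception occurs, and $\bS$ exists.

The group $R$ permutes the $F$-stable maximal tori of the connected reductive group $C_{\bG}(\bS)$. Their number is a power of $q$ by Steinberg's theorem~\cite[Theorem~3.4.1]{Car}, so $R$ normalises one of them, say $\bT$. Then $\bS\leq\bT$, and $\bT$ is principal by Lemma~\ref{Lem:oddtorus}.

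Let $d$ be the order of $u$ modulo $p$, so that $\Phi_e(\eps x)=\pm\Phi_d(x)$. By~\ref{ii}, $\Phi_d$ divides $f$. Since $\bT$ contains a Sylow $e$-torus, the full power of $\Phi_d$ in $f$ divides $\det(x-\sigma)$. So $\Phi_d$ does not divide $\PP$, and $d=1$ by~\ref{i}. Thus $p\mid u-1$, and the cocharacter lattice of $\bS$ is $Y^\sigma$, where $Y$ is that of $\bT$. As $Y^\sigma$ contains a regular element, $C_{\bG}(\bS)=\bT$ and $W^\sigma$ acts faithfully on $Y^\sigma$. In particular $N_L(P)\leq N_L(\bT)$.

The map $F$ acts on $\bS$ by $s\mapsto s^u$. Hence $A=\{s\in\bS:s^4=1\}\cong Y^\sigma/4Y^\sigma$ is a normal $2$-subgroup of $N_L(\bT)$, and so $A\leq R$. Thus $A$ and $P$ normalise each other, and they commute. By Minkowski's lemma, a finite subgroup of $\mathrm{GL}(Y^\sigma)$ acts faithfully on $Y^\sigma/4Y^\sigma$. Therefore $P\leq\bT^F$. It follows that $P=O_p(\bT^F)$, that $p\nmid|W^\sigma|$, and that $N_L(P)=N_L(\bT)$.
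\end{proof}

\begin{lemma}\label{Lem:arith}
Let $m>2$ be even, and suppose that $r$ and $t(\bG,F)$ are good. Then one of the following holds:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\eps=1$, and every bad prime divisor of $|L|$ divides $q-1$;
\item $m=6$, $\eps=-1$, and $L=\SU_3(q)$ with $q\equiv7\md{36}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $q\equiv1\md m$. Let $\eps=1$, and suppose that some bad prime divides $|L|$ but not $q-1$. Let $\ell$ be the largest such prime. It divides $\PP(q)$ by~\ref{i}, and hence it divides $\PP(1)$ by~\eqref{Eq:t}. So $\Phi_{\ell^j}$ divides $\PP$ for some $j\geq1$. Now $\Phi_{\ell^j}(q)\equiv\ell\md m$, so $\Phi_{\ell^j}(q)$ has a bad prime divisor $\ell_1$. As $\ell\nmid q-1$, we have $\ell_1\neq\ell$, and $q$ has order $\ell^j$ modulo $\ell_1$. Thus $\ell_1>\ell$, and $\ell_1$ divides $|L|$ but not $q-1$. This contradiction proves (a).

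Let $\eps=-1$. Then $4\nmid m$, so $m$ has an odd prime divisor. Any such divisor $s$ is bad and divides $q-1$. Let $\phi$ be the diagram symmetry defined by $F$, and let $a$ be its number of orbits on the diagram. Then $\sigma=-w_0\phi$, where $w_0$ is the longest element of $W$. Let $c$ be the multiplicity of $-1$ as an eigenvalue of $\sigma$.

Since $s\nmid t(\bG,F)$ and $u\equiv-1\md s$, we have $|L|_s=|q-1|_s^c\,|W^\sigma|_s$. On the other hand, the normaliser in $L$ of a maximally split torus has order divisible by $(q-1)^a|W^\phi|$. Hence
\[
|q-1|_s^{a-c}\,|W^\phi|_s\leq|W^\sigma|_s.
\]
The number $a$ is the multiplicity of $\Phi_1$ in the usual order polynomial of $L$, which is the multiplicity of $\Phi_2$ in $f$. So $a>c$ by~\ref{i}. It follows that $\phi\neq1$ and $\sigma\neq\phi$. Therefore $w_0\neq-1$, $\sigma=1$ and $c=0$, and $|q-1|_s^a$ divides $(W:W^\phi)$.

In type $D_n$ we have $a=n-1$ and $(W:W^\phi)=n$, and in type $E_6$ we have $a=4$ and $(W:W^\phi)=45$. Both are impossible. In type $A_n$ we have $a=\lceil n/2\rceil$ and $(W:W^\phi)=(n+1)!/(2^aa!)$. The exponent of $s$ in $(n+1)!$ is at most $n/(s-1)$, with equality only if $n+1$ is a power of $s$. So $s=3$, $|q-1|_3=3$, $n+1$ is a power of $3$, and $3\nmid a!$. This forces $n=2$ and $m=6$. Finally, $t(\bG,F)=q^3(q^2-q+1)(q-1)/6$, so $(q-1)/6$ is good and $q\equiv7\md{36}$.
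\end{proof}

\section{The Sylow congruence}\label{Sec:4}

We now prove Theorem~\ref{Thm:B}. Fix $p$ and $m$. Call a positive integer \emph{acceptable} if it is good, or if $p=2$ and it is congruent to $1$ modulo $m$. Products of acceptable integers are acceptable. Let $G$ have least order among the groups that satisfy the hypotheses of the theorem and have a $p$-subgroup $X$ with $\nu_p(G,X)$ not acceptable. We derive a contradiction in four steps. For the structure and automorphisms of the simple groups we refer to~\cite{GLS}. The Tits group is counted among the sporadic groups.

\subsection*{Step 1: reduction to almost simple groups}
Let $N$ be any minimal normal subgroup of $G$. By Lemma~\ref{Lem:mult}(b), the groups $G/N$ and $XN$ satisfy the hypotheses, and the integer $c$ of that lemma is good. Minimality therefore gives $G=XN$. By Lemma~\ref{Lem:mult}(a), $N$ has more than one Sylow $p$-subgroup. So $N=S_1\times\dots\times S_k$, where the $S_i$ are non-abelian simple groups of order divisible by $p$ that are permuted transitively by $X$.

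Put $Y=N_X(S_1)$. Projection gives a bijection from the $X$-invariant Sylow $p$-subgroups of $N$ to the $Y$-invariant Sylow $p$-subgroups of $S_1$. Hence $\nu_p(G,X)=\nu_p(YS_1,Y)$. The group $K$ of Lemma~\ref{Lem:mult} is a product $K_1\times\dots\times K_k$, and $C_K(X)\cong C_{K_1}(Y)$. So $\nu_p(YS_1)=|S_1|_{p'}/|C_{K_1}(Y)|$ divides $\nu_p(G)=|N|_{p'}/|C_K(X)|$. By minimality, $k=1$.

Write $S=N$. Then $C_G(S)$ is a normal $p$-subgroup of $G$, so it is trivial by the first paragraph. Thus $G=XS\leq\mathrm{Aut}(S)$, and $\nu_p(G,X)$ is the number of $X$-invariant Sylow $p$-subgroups of $S$. Both $\nu_p(S)$ and $(K:C_K(X))$ divide $\nu_p(G)$, so they are good. In particular $X\neq1$.

\subsection*{Step 2: the prime $2$}
Let $p=2$. Since $\nu_2(G,X)$ is odd, $m>2$. Hence $3\nmid\nu_2(G)$.

Suppose first that $S$ is not of Lie type in characteristic $2$. By Kondrat'ev~\cite[Corollary to Theorems~1--3]{Kon}, a Sylow $2$-subgroup of $S$ has index $1$ in its normaliser, except that the index is
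\begin{itemize}
\item $3$ for $J_2$, $J_3$, $Suz$, $HN$, and for $\PSL_2(q)$ with $q\equiv\pm3\md8$;
\item $21$ for $J_1$ and ${}^2G_2(q)$;
\item $3^h$ for $\mathrm{PSp}_{2n}(q)$ with $n\geq2$ and $q\equiv\pm3\md8$;
\item $|q-\eta|_{2'}^{h-1}/|\gcd(n,q-\eta)|_{2'}$ for $\PSL_n^\eta(q)$ with $n\geq3$;
\item $|q-\eta|_{2'}/\gcd(3,q-\eta)$ for $E_6^\eta(q)$.
\end{itemize}
Here $h$ is the number of ones in the binary expansion of $n$. Comparison with $|S|_3$ shows that $3\mid\nu_2(S)$, unless $S$ is $J_1$ or $\PSL_2(q)$ with $q\equiv\pm3\md8$. The group $J_1$ is excluded because $\nu_2(J_1)=5\cdot11\cdot19$ would force $m=2$.

So let $S=\PSL_2(q)$. The group $\mathrm{PGL}_2(q)$ has self-normalising Sylow $2$-subgroups, so $G=S$, and then $|X|=2$. By~\eqref{Eq:L2}, $\nu_2(G,X)=(q-\eps)/4$. This divides $\nu_2(S)$ unless $3\mid q-\eps$. Hence $q=12b+\eps$ for an integer $b$, and
\[
\nu_2(S)=(12b+\eps)(6b+\eps)\,b.
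\]
All three factors are congruent to $1$ modulo $m$. So $m\mid6b$, and then $m=6$, $\eps=1$ and $b\equiv1\md6$. Thus $(S,2)$ is exceptional, contrary to hypothesis.

Now let $S$ be of Lie type in characteristic $2$. Then $\nu_2(G,X)$ is the number of chambers fixed by $X$ in the building of $S$, and $K=B/O_2(B)$ for an $X$-invariant Borel subgroup $B$. The group $X$ permutes the set $\Delta$ of simple reflections of the building.

Assume that $X$ is intransitive on $\Delta$. Let $J$ be an orbit, and let $\mathcal R$ be a residue of type $J$ containing a fixed chamber. Its stabiliser in $S$ is a proper $X$-invariant parabolic subgroup $M$. Compute $K$ from that chamber. By Lemma~\ref{Lem:mult}(a), $\nu_2(XM)=|M|_{2'}/|C_K(X)|$ divides $\nu_2(G)$. The non-abelian composition factors of $XM$ are of Lie type in characteristic $2$, so minimality applies to $XM$. Hence the number of fixed chambers in $\mathcal R$ is congruent to $1$ modulo $m$.

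Choose a fixed chamber $c$. The Weyl distance from $c$ to any other fixed chamber is an $X$-invariant element $w\neq1$. The right descent set of $w$ contains an orbit $J$. Sort the fixed chambers at distance $w$ from $c$ by their residues $\mathcal R$ of type $J$. In each residue that occurs, they are the fixed chambers opposite to the projection $c'$ of $c$ onto $\mathcal R$. The chamber $c'$ is fixed. Every other fixed chamber of $\mathcal R$ is opposite to $c'$, because the only $X$-invariant elements of $\langle J\rangle$ are $1$ and the longest element. So the number of fixed chambers at distance $w$ is divisible by $m$. Summing over $w$ gives $\nu_2(G,X)\equiv1\md m$, a contradiction.

Hence $X$ is transitive on $\Delta$, and $S$ is $\PSL_3(q)$, $\Sp_4(q)$ or a group of rank one. For $\PSL_3(q)$, the number $\nu_2(S)=(q+1)(q^2+q+1)$ is divisible by $3$. For $\Sp_4(q)$, either $3$ divides $q+1$ and hence $\nu_2(S)$, or $3$ divides $q-1$. In the second case $X$ interchanges the two factors of $K\cong\ff_q^\times\times\ff_q^\times$, so $3$ divides $(K:C_K(X))$.

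Thus $S$ has rank one, and $X$ fixes at least two chambers. The stabiliser of two chambers in $\mathrm{Aut}(S)$ is a torus of odd order extended by the field automorphisms. So we may assume that $X$ consists of field automorphisms. As $X\neq1$, this excludes the Suzuki groups. Put $\ff=\ff_q$ if $S=\SL_2(q)$, and $\ff=\ff_{q^2}$ if $S=\PSU_3(q)$. In the unitary case $3\nmid q^3+1=\nu_2(S)$, so $K\cong\ff^\times$ in both cases.

Let $\ff_{q_0}$ be the fixed field of $X$ in $\ff$. Then $X$ fixes exactly $q_0+1$ chambers. In the unitary case this holds because $\ff_{q_0}\subseteq\ff_q$, so that the $\ff_{q_0}$-rational zeros of $x_1x_3^q+x_2^{q+1}+x_3x_1^q$ are the rational points of the line $x_2=0$. But $q_0+1$ divides $(|\ff|-1)/(q_0-1)=(K:C_K(X))$, so it is good. This contradiction shows that $p$ is odd.

\subsection*{Step 3: $S$ is of Lie type in odd characteristic $r\neq p$, and is not a Ree group}
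Let $P\in\Syl_p(S)$. Since $\nu_p(S)$ is odd, $S$ has a Hall $\{2,p\}$-subgroup in which $P$ is normal.

If $S=A_n$, then $\nu_p(S_n)=\nu_p(A_n)$, so $S_n$ has such a Hall subgroup too. By P.~Hall~\cite[Theorem~A4]{PHall} (see also~\cite[Lemma~2.3]{RV}), the only Hall $\{2,p\}$-subgroups of $S_n$ with $n\geq5$ and $p\leq n$ are $S_4$, $S_3\times S_4$ and $S_4\wr S_2$, for $n=5,7,8$. None of them has a normal Sylow $3$-subgroup.

The only Hall $\{2,p\}$-subgroups of sporadic groups of order divisible by $p$ are $3^2{:}Q_8.2$ in $M_{11}$, $2^4{:}(3\times A_4){:}2$ in $M_{23}$, and $2\times A_4$ and $2^3{:}7$ in $J_1$; see~\cite[Lemma~2.16 and Table~2]{GRV}. Only the first has a normal Sylow $p$-subgroup. But $\mathrm{Out}(M_{11})=1$, and distinct Sylow $3$-subgroups of $M_{11}$ intersect trivially. So $\nu_p(G,X)=1$ in that case.

Hence $S$ is of Lie type, in characteristic $r$ say. If $r=p$, then $\nu_p(S)$ is divisible by the size $p^j+1$ of a panel, which is even. So $r\neq p$. Suppose that a Sylow $r$-subgroup normalises $P$. Then $N_S(P)$ lies in a proper parabolic subgroup $M$ by Tits's lemma~\cite[Theorem~2.6.7]{GLS}, and $[P,O_r(M)]\leq P\cap O_r(M)=1$. This is impossible because $C_S(O_r(M))\leq O_r(M)$. Thus $r$ divides $\nu_p(S)$. So $r$ is good, and in particular odd.

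Suppose that $S={}^2G_2(q)$ with $q\geq27$. Then $r=3$, so $m=2$ and $p\geq5$. Distinct Sylow $p$-subgroups of $S$ intersect trivially. Their normalisers have order $2(q-1)$, $6(q+1)$ or $6(q\pm\sqrt{3q}+1)$, according as $p$ divides $q-1$, $q+1$ or $q\pm\sqrt{3q}+1$; see~\cite{Ward,Kle}. As $|S|_2=8$, the number $\nu_p(S)$ is odd precisely when $p\mid q+1$.

If $X\cap S\neq1$, then $\nu_p(G,X)=1$. Otherwise the Lang--Steinberg theorem gives $C_S(X)\cong{}^2G_2(q_0)$ with $q=q_0^{|X|}$. Here $p\mid q_0+1$, so $q_0\geq27$. By the trivial intersection property, $Q\mapsto C_Q(X)$ is a bijection from the $X$-invariant Sylow $p$-subgroups of $S$ to $\Syl_p(C_S(X))$. Hence $\nu_p(G,X)=\nu_p({}^2G_2(q_0))$ is odd, a contradiction.

\subsection*{Step 4: the remaining groups of Lie type}
We now have $S=L/Z(L)$, with $L=\bG^F$ as in Section~\ref{Sec:3}. By Proposition~\ref{Prop:odd}, $p\mid u-1$, $p\nmid|W^\sigma|$ and $\nu_p(S)=t(\bG,F)$.

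In types $D_4$ and $E_6$ we have $3\mid|W^\sigma|$, so $p\neq3$. If $L=\SL_{n+1}^\eta(q)$ and $p$ divides $|Z(L)|$, then $\eta=\eps$, so $\sigma=1$ and $p$ divides $|W|$, which is false. Thus in all types $p\nmid|Z(L)|$, and every diagram symmetry has order prime to $p$.

A Sylow $p$-subgroup of $\mathrm{Out}(S)$ therefore consists of field automorphisms. After conjugation, $G=S\langle F_0\rangle$. Here $F_0$ is a Frobenius endomorphism of $\bG$ with respect to $\ff_{q_0}$, where $F=F_0^{p^k}$ and $q=q_0^{p^k}$ for some $k\geq0$. Note that $q_0\equiv q\md4$.

Lift $X$ isomorphically to $L\rtimes\langle F_0|_L\rangle$. Then $X=X_0\langle gF_0\rangle$, with $X_0=X\cap L$ and $g\in L$. Put $F_1=\mathrm{int}(g)\circ F_0$. This Frobenius endomorphism is conjugate to $F_0$, commutes with $F$ and stabilises $X_0$. Also $F_1^{p^k}=\mathrm{int}(y)\circ F$ for some $y\in X_0$. By Proposition~\ref{Prop:odd}, $\nu_p(G,X)$ is the number of $F_1$-stable maximal tori that contain $X_0$ and are principal for $F$.

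We claim that an $F_1$-stable maximal torus $\bT\geq X_0$ is principal for $F$ if and only if it is principal for $F_1$. On $\bT$ we have $F=F_1^{p^k}$. So if $F_1$ acts on the character space as $\eps q_0\tau$, then $F$ acts as $u\tau^{p^k}$. One implication follows at once.

For the other, let $\sigma=\tau^{p^k}$ stabilise a positive system. Write $\tau=w\sigma_0$, where $w\in W$ and $\sigma_0$ stabilises the same system. Then $\sigma_0^{p^k}=\sigma$, so $\langle\sigma_0\rangle=\langle\sigma\rangle$. As $\tau$ commutes with $\sigma$, we get $w\in W^\sigma=W^{\sigma_0}$, and hence $w^{p^k}=1$. Since $p\nmid|W^\sigma|$, it follows that $w=1$. This proves the claim.

The maximal tori containing $X_0$ are those of the $F_1$-stable connected reductive group $\bH=C_{\bG}(X_0)^\circ$. At least one of them is principal for $(\bG,F_1)$, because $\nu_p(G,X)\neq0$. Any such torus is principal for $(\bH,F_1)$, and the principal tori of $(\bH,F_1)$ form one $\bH^{F_1}$-class. Therefore
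\[
\nu_p(G,X)=t(\bH,F_1).
\]
This is odd by Lemma~\ref{Lem:coprime}, so $m>2$.

Apply Lemma~\ref{Lem:arith} to $(\bG,F)$. In case (b), $m=6$ and $(S,p)$ is exceptional, contrary to hypothesis. So (a) holds. Let $\ell$ be a bad prime dividing $t(\bH,F_1)$. It divides $|\bG^{F_1}|=|\bG^{F_0}|$, hence $|L|$, and hence $q-1$. It does not divide $q_0-1$, by Lemma~\ref{Lem:coprime}. So $q_0$ has order $p^i$ modulo $\ell$ for some $i\geq1$.

By~\ref{i} and~\ref{ii}, $\Phi_{p^i}$ divides the polynomial $\PP$ of $(\bG,F_0)$. Evaluating at $1$ shows that $p$ divides $|W^{\sigma_0}|=|W^\sigma|$. This final contradiction proves Theorem~\ref{Thm:B}.\qed

\section{Injectors and the M\"obius function}\label{Sec:5}

For $\mathcal N$-constrained groups, the following product formula comes from~\cite{Mann} and~\cite{IMP}.

\begin{lemma}\label{Lem:product}
Let $E$ be the layer of $G$. The injectors of $G$ are the groups $E\prod_pI_p$, where the $I_p\in\Syl_p(\Cp)$ are arbitrary. If $H$ lies in an injector, then
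\[
\nI(G,H)=\prod_p\nu_p(\Cp,H_p)
\]
for suitable $p$-subgroups $H_p\leq\Cp$. Every family of $p$-subgroups $H_p\leq\Cp$ satisfies this formula with $H=\prod_pH_p$.
\end{lemma}

\begin{proof}
Put $C=C_G(E)$. Then $\fitt(C)=\fitt(G)$, the group $C$ is $\mathcal N$-constrained, and $\Cp=C_C(O_{p'}(\fitt(G)))$. Mann~\cite{Mann} showed that, for distinct primes $p$, Sylow $p$-subgroups $I_p$ of the groups $\Cp$ centralise one another. He also showed that the products $\prod_pI_p$ are exactly the nilpotent injectors of $C$.

Let $Q\geq\fitt^*(G)$ be quasinilpotent. A component of $Q$ outside $E$ would centralise $\fitt^*(G)$, which is impossible. So $Q=EJ$, where $J=\fitt(Q)=Q\cap C$ contains $\fitt(G)$. Conversely, $EJ$ is quasinilpotent for every nilpotent $J\leq C$. Hence $J\mapsto EJ$ is a bijection from the nilpotent injectors of $C$ to the injectors of $G$.

If $H$ lies in an injector, then $H^*=H\fitt^*(G)\cap C$ is nilpotent, and $H\leq EJ$ if and only if $H^*\leq J$. Take $H_p$ to be the Sylow $p$-subgroup of $H^*$. The last assertion follows from the description of the injectors.
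\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
We may assume that $\tm_G>1$, so that $\tm_G$ is even. By Lemma~\ref{Lem:product}, each $\nu_p(\Cp)$ divides $\nI(G)$. Apply Theorem~\ref{Thm:B} to every $\Cp$, with $m=2$ in the exceptional case and with $m=\tm_G$ otherwise. Multiplying the resulting congruences gives $\nI(G,H)\equiv1\md m$ whenever $\nI(G,H)\neq0$. In the exceptional case, Corollary~\ref{Cor:exc} and Lemma~\ref{Lem:product} give a subgroup $H$ for which $\nI(G,H)$ is a nonzero multiple of $3$.
\end{proof}

For a group $A$, let $C_p\wr A=V\rtimes A$ be the regular wreath product. Its base group $V$ is self-centralising. So $C_p\wr A$ is $\mathcal N$-constrained, and its injectors are its Sylow $p$-subgroups. Thus
\begin{equation}\label{Eq:wreath}
\nI(C_p\wr A,VX)=\nu_p(A,X)\qquad\text{for every $p$-subgroup }X\leq A.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
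The stated value divides $M(n)$, by Theorem~\ref{Thm:A} and Corollary~\ref{Cor:exc}.

For an odd number $k=\ell_1\cdots\ell_j$ with the $\ell_i$ prime, put $G_k=C_2\wr(D_{2\ell_1}\times\dots\times D_{2\ell_j})$. By~\eqref{Eq:wreath}, $\nI(G_k)=k$, and every divisor of $k$ occurs as some $\nI(G_k,H)$. Hence $M(n)$ divides $m(n)$.

Finally, let $m(n)=6$ and $n=k\,\nu_p(S)$ with $(S,p)$ exceptional. By Lemma~\ref{Lem:product}, the $\mathcal N$-constrained group $(C_p\wr S)\times G_k$ has $n$ injectors, and $S$ is a composition factor of its subgroup $\Cp$. So $3\nmid M(n)$ by Theorem~\ref{Thm:A}.
\end{proof}

When $\nI(G)$ is even, its prime divisors yield no congruence. Indeed, $C_3\wr A_4$ has $4$ injectors and $C_7\wr(2^3{:}7)$ has $8$, while $\gcd(4-1,8-1)=1$.

\begin{remark}\label{Rem:compare}
Let $G$ be $\mathcal N$-constrained with nilpotent injector $I$. Since $\nI(G)$ divides $(G:I)$, the modulus $m_G$ of~\cite{ALS} divides $\tm_G$.

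In the exceptional case of Theorem~\ref{Thm:A}, $m_G$ divides $2$. To see this, note that the $p'$-part of $I\cap\Cp$ lies in $Z(\fitt(G))$. So $(G:I)$ is divisible by every prime other than $p$ that divides $|S|$, and hence by $2$ or by $3$. Thus Theorem~\ref{Thm:A} always implies the congruence of~\cite{ALS}.

For $G=C_2\wr\Sp_4(q)$ with $q=2^{2^j}$ and $j\geq1$, we have $m_G=2$. On the other hand $\nI(G)=(q+1)^2(q^2+1)$, so $2^{j+1}$ divides $\tm_G$.
\end{remark}

\begin{remark}
Outside the $\mathcal N$-constrained groups, the injectors in Theorem~\ref{Thm:A} cannot be replaced by nilpotent injectors. The nilpotent injectors of a simple group are its maximal nilpotent subgroups. The group $\PSL_2(17)$ has $153+136+18=307$ of them, a prime number, and an involution lies in $9$.
\end{remark}

The M\"obius inversion argument of~\cite[Section~2]{ALS} now gives larger divisors of sums of M\"obius numbers.

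\begin{corollary}
Let $\nI(G)>1$, and let $\mathcal X$ be the poset of subgroups of $G$ that lie in an injector. Then $\sum_{K\in\mathcal X}\mu_{\mathcal X}(\fitt^*(G),K)$ is divisible by $2$ in the exceptional case of Theorem~\ref{Thm:A}, and by $\tm_G$ otherwise.
\end{corollary}

\begin{proof}
As $\fitt^*(G)$ is not maximal in $\mathcal X$, inversion gives $\sum_K\mu_{\mathcal X}(\fitt^*(G),K)\,\nI(G,K)=0$. Now apply Theorem~\ref{Thm:A}.
\end{proof}

Let $\mathfrak N(G)$ be the poset of nilpotent subgroups of $G$, and put $\theta(G)=\sum_{N\in\mathfrak N(G)}\mu(1,N)$. The next observation answers Question~1 of~\cite{ALS}.

\begin{proposition}
For every positive integer $k$ there is a soluble group $G$ with nilpotent injector $I$ such that $|I|/|\theta(G)|=k$.
\end{proposition}

\begin{proof}
For prime powers $k$ this is~\cite[Theorem~C]{ALS}. By Lemma~\ref{Lem:product}, $|I|$ is multiplicative over direct products. So it suffices to show that $\theta(G_1\times G_2)=\theta(G_1)\theta(G_2)$ for arbitrary $G_1$ and $G_2$.

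Sending a subgroup to the product of its two projections is a closure operator on $\mathfrak N(G_1\times G_2)$. It fixes $1$, and its image is $\mathfrak N(G_1)\times\mathfrak N(G_2)$. By Rota's closure theorem~\cite{Rota}, the sum of $\mu(1,N)$ over the subgroups $N$ with closure $N_1\times N_2$ is $\mu(1,N_1)\mu(1,N_2)$. Summing over $N_1$ and $N_2$ completes the proof.
\end{proof}

\section{Carter subgroups}\label{Sec:6}

We use two standard facts about soluble groups. A nilpotent Sylow normaliser is a Carter subgroup. If $M/N$ is a Carter subgroup of $G/N$, then every Carter subgroup of $M$ is one of $G$. The device of extending a group by a permutation module is taken from the proof of~\cite[Theorem~D]{ALS}.

\begin{proof}[Proof of Theorem~\ref{Thm:D}]
By Dirichlet's theorem, choose primes $p>k$ and $r$ with $p\equiv1\md m$ and $r\equiv1\md{mp}$. Let $\xi$ be a complex primitive $r$th root of unity. By a theorem of Chebotar\"ev (see~\cite{SL}), every minor of the matrix $(\xi^{ij})_{i,j\in\ff_r}$ is nonzero. Choose a prime $q\equiv1\md{mr}$ that divides none of the norms of these minors. The minors then remain nonzero when $\xi$ is replaced by an element $\zeta\in\ff_q^\times$ of order $r$.

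Let $\Lambda\leq\ff_r^\times$ have order $p$, and put $V=\ff_q^\Lambda$. Let $P\cong\Lambda$ act on $V$ by permuting the coordinates regularly. Let $R$ be the group of diagonal matrices $\mathrm{diag}(\zeta^{t\lambda})_{\lambda\in\Lambda}$ with $t\in\ff_r$. Then $RP$ is a Frobenius group of order $rp$. Put $A=V\rtimes RP$.

The $A$-conjugates of $U_0=C_V(P)$ are the $r$ lines
\[
U_t=\langle(\zeta^{t\lambda})_{\lambda\in\Lambda}\rangle,\qquad t\in\ff_r.
\]
Any $p$ of these lines are linearly independent. Since $k<p$, the subgroup $B=U_1+\dots+U_k$ contains exactly $k$ of them.

Let $W=\ff_pA$ be the regular module, and put $G=W\rtimes A$ and $w=\sum_{b\in B}b\in W$. The element $w$ has order $p$, and its stabiliser in $A$ is $B$. The prime divisors of $|G|$ are $p$, $q$ and $r$.

The group $P$ is a Carter subgroup of $RP$. Hence $D=N_{VP}(P)=U_0\times P$ is a Carter subgroup of $A$, and
\[
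C=N_{WD}(U_0)=U_0\times C_W(U_0)P
\]
is a Carter subgroup of $G$. For $g\in G$, the Sylow $q$-subgroup of the image of $C^g$ in $A$ is some $U_t$, and then $C^g\cap W=C_W(U_t)$. So $w\in C^g$ if and only if $U_t\leq B$.

The map $C^g\mapsto U_t$ is equivariant, so each of the $r$ lines comes from $(G:C)/r$ Carter subgroups. Therefore
\[
n_C(G,\langle w\rangle)=k\cdot\frac{(G:C)}r.
\]
The second factor divides $|G|$, so it is congruent to $1$ modulo $m$.
\end{proof}

\end{document}
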